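\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Hypothesis}{Hypothesis}
\renewcommand{\theHypothesis}{\Alph{Hypothesis}}

\theoremstyle{remark}
\newtheorem{Remark}[Proposition]{Remark}
\newtheorem{Example}{Example}
\newtheorem*{Notations}{Notations}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\de}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Ci}{\mathscr{C}^\infty}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Nonlinear weakly hyperbolic equations]
 {The Cauchy Problem\\ for nonlinear weakly hyperbolic equations:\\
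  a necessary and sufficient Levi condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the fully nonlinear Cauchy Problem
\begin{align}
\de_t^m u &= F[u]\equiv F\bigl(t,x,(\de_t^j\de_x^\alpha u)_{(j,\alpha)\in I}\bigr),
   && x\in\R^n, \label{eq}\\
\de_t^j u(t_0,x)&=\varphi_j(x), && 0\le j\le m-1, \label{data}
\end{align}
where $m\ge2$, $n\ge1$ and $I=\{(j,\alpha): j<m,\ j+|\alpha|\le m\}$.
The unknown is real and $F$ is real analytic, while the data are only smooth.
We work near the origin, with $\varphi=(\varphi_j)$ close to a fixed smooth datum $\bar\varphi$.

\begin{Notations}
$J_K$ is the space of the \emph{jets} $z=(t,x,(u_{j\alpha})_{j<m,\,|\alpha|\le K})$, where $u_{j\alpha}$ stands for $\de_t^j\de_x^\alpha u$. We write $z_u(t,x)$ for the jet of a function $u$, and $\bar z$ for the jet (of any order) defined by $\bar\varphi$ at $(0,0)$. The function $F$ is defined near $\bar z$. On functions of the jet, $\de_t$ and $\de_x$ act as total derivatives, with the rule $\de_tu_{m-1,\alpha}=\de_x^\alpha F$. We write $a\approx b$ if $C^{-1}a\le b\le Ca$, and $\|\cdot\|_k$ is the $\mathscr C^k$ norm.
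\end{Notations}

The principal symbol of \eqref{eq} is
\[
P(z;\tau,\xi)=\tau^m-\sum_{j+|\alpha|=m,\ j<m}F_{u_{j\alpha}}(z)\,\tau^j\xi^\alpha
 =\prod_{k=1}^m\bigl(\tau-\tau_k(z,\xi)\bigr).
\]

\begin{Hypothesis}\label{HA}
The roots $\tau_k(z,\xi)$ are real for all $z$ near $\bar z$ and all $\xi\in\R^n$.
\end{Hypothesis}

We define the \emph{mean velocity} $\mu(z)\in\R^n$, the derivative $D$ and the function $\Delta(z)$ by
\begin{equation}\label{muD}
\sum_k\tau_k=-m\,\mu\cdot\xi,\qquad D=\de_t+\mu\cdot\de_x,\qquad
\Delta=\frac12\sum_{l=1}^n\sum_{k=1}^m\bigl(\tau_k(z,e_l)+\mu_l\bigr)^2,
\end{equation}
where $(e_l)$ is the canonical basis. Both $\mu$ and $\Delta$ are polynomials in the coefficients of $P$. Under Hypothesis~\ref{HA} we put $\sigma=\sqrt\Delta$; then $|\tau_k+\mu\cdot\xi|\le\sqrt2\,\sigma|\xi|$.

By a \emph{cone} of slope $\Lambda$ we mean a set
\begin{equation}\label{cone}
\Omega=\bigl\{0\le t-t_0\le T,\ |x-x_0|\le\rho-\Lambda(t-t_0)\bigr\},\qquad 0<\Lambda T<\rho .
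\end{equation}

\begin{Definition}\label{WP}
Problem \eqref{eq}-\eqref{data} is \emph{well-posed at $\bar\varphi$} if there are $\Lambda,T,\rho$ and a neighborhood $\mathcal U$ of $(0,\bar\varphi)$ in $\R\times\Ci(\{|x|\le\rho\})^m$ such that, for $(t_0,\varphi)\in\mathcal U$:
\begin{enumerate}
\item there is a solution $u\in\Ci(\Omega)$, where $\Omega$ is the cone \eqref{cone} with $x_0=0$;
\item $u$ is the only smooth solution in each cone contained in $\Omega$ with the same $t_0$ and $\Lambda$;
\item $u(t_0+\cdot\,,\cdot)$ depends continuously on $(t_0,\varphi)$ in the $\Ci$ topology.
\end{enumerate}
\end{Definition}

Strictly hyperbolic equations are well-posed. When the roots coalesce, two obstructions appear already in the linear case. The lower order terms must satisfy some Levi condition \cite{IP}, and the roots must not oscillate too much: Colombini and Spagnolo \cite{CS} found a smooth $a\ge0$ for which $u_{tt}=a(t)u_{xx}$ is ill-posed. The second obstruction disappears if $a$ is analytic \cite{CJS}. For linear equations with analytic coefficients and $m=2$, $n=1$, Nishitani \cite{Ni} obtained a necessary and sufficient condition. For linear equations of any order in one space variable, with principal part independent of $t$, Spagnolo and Taglialatela \cite{ST} proved well-posedness under the condition of Colombini and Orr\`u \cite{CO},
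\begin{equation}\label{CO}
\tau_j^2+\tau_k^2\le C\,(\tau_j-\tau_k)^2,\qquad j\ne k,
\end{equation}
provided the operator is \emph{properly hyperbolic} in the sense of Peyser \cite{P}.

For nonlinear equations, hyperbolicity is known to be necessary, for several notions of stability \cite{W}, \cite{Me}. Sufficient conditions are available for classes of equations whose degeneracy is governed by given functions of $(t,x)$, see e.g.\ \cite{KY}, \cite{DT}. They are also available for particular second order equations whose degeneracy depends on the solution, such as $u_{tt}=a(u)\sum_l u_{x_lx_l}$ \cite{Ma} and $u_{tt}=a(u_x)u_{xx}$ \cite{Dr}, under structural assumptions on $a$ or on the data; see \cite{HS} for a recent account. As far as we know, no criterion for well-posedness has been given for nonlinear equations with roots of variable multiplicity, even if $m=2$ and $n=1$. The linear theory does not apply directly. Indeed, the linearization at a smooth solution has merely smooth coefficients, as in \cite{CS}, and Levi conditions can be expected to hold only at exact solutions.

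We give such a criterion, in any order and any dimension, when all the gaps between the roots are comparable:

\begin{Hypothesis}\label{HB}
There is $c>0$ such that $|\tau_j(z,\xi)-\tau_k(z,\xi)|\ge c\,\sigma(z)\,|\xi|$ for $j\neq k$, $z$ near $\bar z$ and $\xi\in\R^n$.
\end{Hypothesis}

Nothing is assumed on the zero set of $\sigma$. For $n=1$ and $m\le3$, Hypothesis~\ref{HB} is \eqref{CO} for the shifted roots $\tau_k+\mu\xi$. \emph{For $n=1$ and $m=2$ it always holds.}

To state the Levi condition, we write the linearization of \eqref{eq} at a solution as
\begin{equation}\label{lin}
\de_t^m-\sum_{I}F_{u_{j\alpha}}\,\de_t^j\de_x^\alpha
 =D^m+\sum_{I}b_{j\alpha}\,\de_x^\alpha D^j .
\end{equation}
The $b_{j\alpha}$ are analytic functions on $J_{2m-1}$, obtained from $F$ by differentiation.

\begin{Hypothesis}\label{HC}
There are $N$ and $C$ such that, for all jets near $\bar z$,
\begin{equation}\label{Levi}
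r^{m-j-|\alpha|}\,|b_{j\alpha}|\le C\Bigl(\sum_{k=0}^N r^k\,|D^k\Delta|\Bigr)^{|\alpha|/2},
\qquad 0<r\le1,\quad (j,\alpha)\in I .
\end{equation}
\end{Hypothesis}

Under Hypothesis~\ref{HA}, only the terms with $\alpha\ne0$ and $j+|\alpha|<m$ are restricted by \eqref{Levi}. The case $N=0$, that is $|b_{j\alpha}|\le C\sigma^{|\alpha|}$, is the nonlinear counterpart of proper hyperbolicity. Our main result is the following.

\begin{Theorem}\label{T1}
If Problem \eqref{eq}-\eqref{data} is well-posed at $\bar\varphi$, then Hypotheses~\ref{HA} and~\ref{HC} hold. Conversely, if Hypotheses~\ref{HA}, \ref{HB} and~\ref{HC} hold, the Problem is well-posed at $\bar\varphi$.
\end{Theorem}

In particular, we obtain a characterization valid for every analytic equation of second order in two variables. It extends the characterization of \cite{Ni} to the fully nonlinear case.

\begin{Theorem}\label{T2}
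For the equation $u_{tt}=F(t,x,u,u_t,u_x,u_{tx},u_{xx})$, with $F$ real analytic, put
\[
\mu=-\tfrac12F_{u_{tx}},\qquad \Delta=\mu^2+F_{u_{xx}},\qquad
\ell=D\mu+F_{u_x}-\mu F_{u_t}.
\]
The Cauchy Problem is well-posed at $\bar\varphi$ if and only if there are $N$ and $C$ such that, near~$\bar z$,
\[
\Delta\ge0\qquad\text{and}\qquad r^2\ell^2\le C\sum_{k=0}^N r^k|D^k\Delta|\quad\text{for }0<r\le1 .
\]
\end{Theorem}

Indeed, in this case the operator \eqref{lin} is $D^2-\Delta\,\de_x^2-\ell\,\de_x-F_{u_t}D-F_u$.

In the next examples, and throughout, we use Glaeser's inequality: a smooth function $g\ge0$ satisfies $|\nabla g|\le C\sqrt g$ locally.

\begin{Example}
Consider an equation with analytic $a_{j\alpha}$ and $f$ of the form
\[
\de_t^mu+\sum_{j+|\alpha|=m,\ j\le m-2}a_{j\alpha}(t,x,u,u_t,\nabla u)\,\de_t^j\de_x^\alpha u
 =f(t,x,u,\dots,\de_t^{m-1}u),
\]
satisfying Hypotheses~\ref{HA} and~\ref{HB}. Here $\mu=0$ and $|a_{j\alpha}|\le C\Delta$, hence $|\nabla a_{j\alpha}|\le C\sigma$. Thus \eqref{Levi} holds with $N=0$, and the Problem is well-posed. This applies to $u_{tt}=a(t,x,u,u_t,\nabla u)\sum_l u_{x_lx_l}$ for every analytic $a\ge0$.
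\end{Example}

\begin{Example}
Consider the Monge--Amp\`ere equation $u_{tt}u_{xx}-u_{tx}^2=-g(t,x,u,u_t,u_x)$, with $g\ge0$ analytic and $u_{xx}\ne0$ at $\bar z$. We find $\Delta=g/u_{xx}^2$ and $D\mu=\de_xg/u_{xx}^2-g\,u_{xxx}/u_{xx}^3$. Hence $|\ell|\le C\sigma$, and the Problem is always well-posed.
\end{Example}

For the potential form of a $2\times2$ system of conservation laws, the criterion becomes a version of \eqref{CO} along curves in the state space.

\begin{Corollary}\label{Cor}
Let $\mu$ and $\Delta\ge0$ be analytic functions of $(u_t,u_x)$ near a given state, and let $\mathcal Y=\de_{u_x}-\mu\,\de_{u_t}$. The equation
$u_{tt}+2\mu\,u_{tx}+(\mu^2-\Delta)\,u_{xx}=0$
is well-posed at every datum taking this state at the origin if and only if
\[
\osc_{\mathcal A}\mu\le C\max_{\mathcal A}\sqrt\Delta
\]
for all the arcs $\mathcal A$ of integral curves of $\mathcal Y$ lying near that state.
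\end{Corollary}

\begin{Remark}
In the sufficiency part of Theorem~\ref{T1}, Hypothesis~\ref{HB} cannot be dropped, nor replaced by \eqref{CO}. In \S\ref{S-CO} we give a counterexample with $m=3$, $n=1$. Theorem~\ref{T1} does not contain the linear result of \cite{ST}, which allows non-analytic coefficients and gaps of different sizes.
\end{Remark}

\textbf{Sketch of the proof of Theorem~\ref{T1}.}
We truncate the equation to a finite system of analytic ordinary differential equations for the Taylor coefficients of $u$. By the Levi condition, the neglected coefficients have only a weak effect on $\Delta$ (\S\ref{S-ode}). It follows that $\Delta$ cannot oscillate along a smooth solution, or along an approximate one (\S\ref{S-osc}). This is the main point. We then replace the linearized operator by a strictly hyperbolic one, with gaps of size at least $\e$, and prove estimates which lose a fixed power of $\e$ (\S\S\ref{S-en}--\ref{S-der}). An iteration of the type introduced by Moser \cite{Mo} gives the solution (\S\ref{S-NM}). The necessity is proved in \S\ref{S-nec}.

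The use of the zeros of an analytic coefficient to bound the energy goes back to \cite{CJS} and \cite{Ni}. In \S\ref{S-nec} we combine dilations in the spirit of Ivrii and Petkov \cite{IP} with M\'etivier's construction of exact oscillating solutions \cite{Me}.

\section{Reduction to ordinary differential equations}\label{S-ode}

Let $u$ be a smooth function, not necessarily a solution, with \emph{residual} $e=\de_t^mu-F[u]$. The linearization at $u$ can still be written in the form \eqref{lin}, with some coefficients $b^u_{j\alpha}(t,x)$. These depend on the derivatives of $u$ of order less than $2m$, and $b_{j\alpha}$ is obtained from them by eliminating $\de_t^mu$ through the equation. Therefore
\begin{equation}\label{off}
b^u_{j\alpha}-b_{j\alpha}(z_u)\ \text{ is a linear combination of the derivatives of $e$ of order $<m$,}
\end{equation}
with coefficients analytic in $(t,x)$ and in the derivatives of $u$ of order less than $2m$. This difference vanishes if $j+|\alpha|=m$.

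Fix $K\ge4m$. Let $X$ be the analytic vector field on $J_K$ obtained from the total derivative $D$ by setting $u_{j\alpha}=0$ for $|\alpha|>K$, and let $\Phi_s$ be its flow. The difference $D-X$ takes values in the subspace $Z\subset J_K$ spanned by the coordinates $u_{j\alpha}$ with $|\alpha|>K-m$. The functions $\Delta$ and $b_{j\alpha}$ do not depend on these coordinates.

To an orbit $z(t)=(t,x(t),u_{j\alpha}(t))$ of $X$ we associate the \emph{truncated solution}
\[
u(t,x)=\sum_{|\alpha|\le K}u_{0\alpha}(t)\,\bigl(x-x(t)\bigr)^\alpha/\alpha!\,.
\]
The equations of the orbit say exactly that $z_u(t,x(t))=z(t)$, that $\dot x=\mu(z(t))$, and that
\begin{equation}\label{trunc}
\de_x^\kappa\bigl(\de_t^mu-F[u]\bigr)(t,x(t))=0,\qquad|\kappa|\le K .
\end{equation}

We shall use the following known property of analytic families (cf.\ \cite{RY}).

\begin{Lemma}\label{L-an}
Let $g(s,y)$ be analytic near $(0,y_0)\in\R\times\R^d$, and let $g_k(y)=\de_s^kg(0,y)/k!$. There are $N$, $r_0$, $C$ and constants $C_k$ such that, for $y$ near $y_0$, $0<r\le r_0$ and all $k$,
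\[
|g_k(y)|\le C_k\sum_{l\le N}|g_l(y)|,\qquad
C_k^{-1}r^k|g_k(y)|\le\max_{|s|\le r}|g(s,y)|\le C\sum_{l\le N}r^l|g_l(y)| .
\]
\end{Lemma}

\begin{proof}
The ideal of germs generated by all the $g_k$ is generated by $g_0,\dots,g_N$ for some $N$. On a suitable complex neighborhood of $y_0$, each bounded holomorphic function in this ideal is a combination of the generators with coefficients bounded by a multiple of its sup norm \cite[Ch.~II, \S D]{GR}. By Cauchy's inequalities, $|g_k(y)|\le C^{k+1}\sum_{l\le N}|g_l(y)|$. Hence, for small $r$,
$\sum_{k>N}r^k|g_k|\le Cr\sum_{l\le N}r^l|g_l|$.
We conclude by the equivalence of norms on polynomials of degree $\le N$.
\end{proof}

From now on, up to the end of \S\ref{S-NM}, we assume Hypothesis~\ref{HA}. The point $z$ lies in a ball $\cN\subset J_K$ centered at $\bar z$, and $0<r\le r_0\le1$. Both $\cN$ and $r_0$ will be shrunk finitely many times. Put
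\[
\Sigma_r(z)=\max_{|s|\le r}\sigma(\Phi_sz).
\]
By Glaeser's inequality, $\sigma$ and $\Sigma_r$ are Lipschitz continuous, uniformly in $r$. Let $N\ge1$ be given by Lemma~\ref{L-an} for $\Delta(\Phi_sz)$. Then
\begin{equation}\label{Sig}
\Sigma_r(z)^2\approx\sum_{k\le N}r^k|X^k\Delta(z)|,\qquad
\Sigma_r(\Phi_sz)\le\Sigma_{2r}(z)\le C\,\Sigma_r(z)\quad\text{for }|s|\le r .
\end{equation}
We shall work with the following form of the Levi condition: for some $\cN$, $r_0$ and $C$,
\begin{equation}\label{CK}
r^{m-j-|\alpha|}\,|b_{j\alpha}(z)|\le C\,\Sigma_r(z)^{|\alpha|},\qquad(j,\alpha)\in I .
\end{equation}
Its equivalence with Hypothesis~\ref{HC} is proved in Proposition~\ref{P-eq}. It implies
\begin{equation}\label{bder}
r^{m-j-|\alpha|}\,|\de_z^\kappa b_{j\alpha}(z)|\le C\,\Sigma_r(z)^{|\alpha|-|\kappa|},\qquad|\kappa|\le|\alpha| .
\end{equation}
Indeed, Taylor's formula on the ball $B$ of center $z$ and small radius $h$ gives
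\[
h^{|\kappa|}|\de_z^\kappa b_{j\alpha}(z)|\le C\bigl(\sup\nolimits_B|b_{j\alpha}|+h^{|\alpha|}\bigr)
\le C\,r^{j+|\alpha|-m}\bigl(\Sigma_r(z)+h\bigr)^{|\alpha|},
\]
and we take $h=c\,\Sigma_r(z)$, or $h\to0$ if $\Sigma_r(z)=0$.

By Glaeser's inequality, any derivative of $\Delta\circ\Phi_s$ is $O(\Sigma_r)$ for $|s|\le r$. In the directions neglected by the truncation we gain a second factor $\Sigma_r$.

\begin{Lemma}\label{L-key}
Assume \eqref{CK}. Then, for $v\in Z$ and $|s|\le r$,
\[
\bigl|d(\Delta\circ\Phi_s)(z)\,v\bigr|\le C\,|v|\,\Sigma_r(z)^2 .
\]
\end{Lemma}

\begin{proof}
Let $|v|=1$, $\Sigma=\Sigma_r(z)$, $h=r\Sigma$, and let $t_0$ be the time coordinate of $z$. Denote by $u^a$ and $x^a(t)$ the truncated solution and the curve defined by the orbit through $z+av$. Put $x(t)=x^0(t)$ and $w=\de_au^a|_{a=0}$.

Differentiate \eqref{trunc} in $a$. For $|\kappa|<K$ the term coming from $x^a$ vanishes, by \eqref{trunc} itself. Moreover, the residual of $u^0$ is $O(|x-x(t)|^{K+1})$. Using \eqref{off} we get
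\begin{equation}\label{var}
\de_x^\kappa\Bigl(D^mw+\sum_Ib_{j\alpha}(z_{u^0})\,\de_x^\alpha D^jw\Bigr)(t,x(t))=0,\qquad|\kappa|\le K-m .
\end{equation}
For $|t-t_0|\le r$ set
\[
w_{j\kappa}(t)=\de_x^\kappa D^jw\,(t,x(t)),\qquad
W_k(t)=\sum_{j<m,\ |\kappa|\le k}r^j|w_{j\kappa}(t)|,\qquad \overline W_k=\max_tW_k(t).
\]
We have $\dot w_{j\kappa}=w_{j+1,\kappa}+O\bigl(\sum_{|\kappa'|\le|\kappa|}|w_{j\kappa'}|\bigr)$. By \eqref{var}, $w_{m\kappa}$ is a combination of the products of $\de_x^{\kappa'}[b_{j\alpha}(z_{u^0})]$ and $w_{j,\kappa-\kappa'+\alpha}$. Let $|\kappa|\le k$ and multiply such a product by $r^{m-1}$. If $|\kappa'|\ge|\alpha|$, the result is $O(W_k)$. If $l=|\alpha|-|\kappa'|\ge1$, then by \eqref{bder} and \eqref{Sig} it is at most $Cr^{|\alpha|-1}\Sigma^lW_{k+l}\le Cr^{-1}h^lW_{k+l}$. Hence
\[
|\dot W_k|\le\frac Cr\sum_{l=0}^mh^l\,W_{k+l},\qquad k\le K-2m .
\]
For these $k$ we have $W_k(t_0)=0$, because $v\in Z$. Gr\"onwall's lemma gives $\overline W_k\le C\sum_{l=1}^mh^l\,\overline W_{k+l}$. Since $\overline W_k\le C$ for all $k\le K$, a descending induction yields $\overline W_k\le Ch^{K-2m+1-k}$ for $k\le K-2m$. In particular $\overline W_m\le Ch^m$, and therefore
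\[
|\de_t^j\de_x^\alpha w(t,x(t))|\le C\,r^{1-m}h^m\le C\,\Sigma,\qquad(j,\alpha)\in I .
\]
Differentiating the equation $\dot x^a=\mu$ in $a$, we deduce that $\de_ax^a|_{a=0}=O(\Sigma)$ as well. Thus all the arguments of $\Delta$, evaluated at $\Phi_s(z+av)$, have derivative $O(\Sigma)$ at $a=0$. As $|\nabla\Delta(\Phi_sz)|\le C\Sigma$, the Lemma follows.
\end{proof}

\section{A non-oscillation property}\label{S-osc}

Let $0\le\e\le1/2$ and $\sigma_\e=\sqrt{\Delta+\e^2}$.

\begin{Definition}
A Lipschitz curve $z(t)$ in $\cN$, parametrized by its time coordinate, is \emph{admissible} with constant $C_0$ if, almost everywhere,
\[
\dot z=X(z)+v+\zeta,\qquad v\in Z,\quad|v|\le C_0,\quad|\zeta|\le C_0\,\sigma_\e(z).
\]
\end{Definition}

In this section the constants may depend on $C_0$, but not on $\e$ or on the curve. To an admissible curve we attach the polynomials
\[
Q_t(s)=\e^2+\sum_{k\le N}X^k\Delta(z(t))\,\frac{(s-t)^k}{k!}\,.
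\]
We use the norms $\|Q\|_{t,r}=\sum_kr^k|Q^{(k)}(t)|/k!$. Note that $Q_t(t)=\sigma_\e(z(t))^2$, and that $\|Q_t\|_{t,r}\approx\e^2+\Sigma_r(z(t))^2$.

\begin{Lemma}\label{L-Q}
Assume \eqref{CK}. Along an admissible curve,
\begin{equation}\label{Q}
\|Q_{t'}-Q_t\|_{t,r}\le C\,|t'-t|\,\|Q_t\|_{t,r},\qquad|t'-t|\le r\le r_0 .
\end{equation}
\end{Lemma}

\begin{proof}
When we differentiate in $t$, the terms coming from $X$ telescope:
\[
\de_tQ_t(s)=X^{N+1}\Delta\,\frac{(s-t)^N}{N!}+\sum_{k\le N}d(X^k\Delta)(v+\zeta)\,\frac{(s-t)^k}{k!}\,.
\]
By the first inequality of Lemma~\ref{L-an}, $r^N|X^{N+1}\Delta|\le C\Sigma_r^2$. Next apply Lemma~\ref{L-an} to $d(\Delta\circ\Phi_s)(z)\,v'$, which is analytic in $(s,z)$ and linear in $v'$. With Lemma~\ref{L-key} and Glaeser's inequality, this gives
\[
r^k|d(X^k\Delta)(v+\zeta)|\le C\bigl(\Sigma_r^2\,|v|+\Sigma_r\,|\zeta|\bigr)\le C(\e^2+\Sigma_r^2).
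\]
Thus $\|\de_tQ_t\|_{t,r}\le C\|Q_t\|_{t,r}$. For $|t'-t|\le r$, the norms $\|\cdot\|_{t,r}$ and $\|\cdot\|_{t',r}$ differ at most by a factor $2^N$. Gr\"onwall's lemma now gives \eqref{Q}.
\end{proof}

\begin{Proposition}\label{P-eq}
Hypothesis~\ref{HC} holds if and only if \eqref{CK} holds for some $K\ge4m$.
\end{Proposition}

\begin{proof}
We have $D^k\Delta=X^k\Delta$ for $k\le K-m$. So, by Lemma~\ref{L-an}, \eqref{Levi} implies \eqref{CK} for large $K$.

Conversely, assume \eqref{CK} and let $K'=K+N$. For $z'\in J_{K'}$ near $\bar z$, with time coordinate $t$, take the analytic solution of \eqref{eq} whose data are the polynomials of degree $\le K'$ with jet $z'$. Its jet of order $K$ along the integral curve of $D$ is admissible, with $\e=0$ and $\zeta=0$. The function $g(s,z')=Q_{t+s}(t+s)-Q_t(t+s)$ is analytic, and $\de_s^kg(0,z')=D^k\Delta-X^k\Delta$ for $k\le N$. By \eqref{Q} and Lemma~\ref{L-an},
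\[
\sum_{k\le N}r^k|D^k\Delta-X^k\Delta|\le C\,r\,\Sigma_r^2 .
\]
In view of \eqref{Sig}, $\Sigma_r^2\le C\sum_{k\le N}r^k|D^k\Delta|$ for $r$ below a fixed $r_1>0$. This gives \eqref{Levi} for $r\le r_1$, and hence for $r\le1$ with a larger constant.
\end{proof}

Up to the end of \S\ref{S-NM} we assume \eqref{CK} and $\e>0$. Given a parameter $A\ge1/r_0$, we define
\[
\omega(z)=\max\Bigl\{A,\ \max_{1\le k\le N}\bigl|X^k\Delta(z)/\sigma_\e(z)^2\bigr|^{1/k}\Bigr\}.
\]
By \eqref{Sig}, $\Sigma_{1/\omega}\le C\sigma_\e$. Conversely, if $r\le1/A$ and $\Sigma_r(z)\le C\sigma_\e(z)$, then $\omega(z)\le C'/r$. From \eqref{bder} we get
\begin{equation}\label{bom}
|\de_z^\kappa b_{j\alpha}|\le C\,\omega^{m-j-|\alpha|}\,\sigma_\e^{|\alpha|-|\kappa|},\qquad|\kappa|\le|\alpha| .
\end{equation}
Here, in the rest of this section and in \S\ref{S-en}, the constants do not depend on $A$.

\begin{Lemma}\label{L-slow}
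There is $c>0$ with the following property. Suppose that $|z'-z|\le c\,\sigma_\e(z)$, or that $z$ and $z'$ are joined by an admissible curve of duration at most $c/\omega(z)$. Then
\[
\tfrac34\sigma_\e(z)\le\sigma_\e(z')\le\tfrac43\sigma_\e(z),\qquad\omega(z')\approx\omega(z).
\]
Moreover, along an admissible curve,
\begin{equation}\label{bt}
\Bigl|\frac d{dt}\,b_{j\alpha}(z(t))\Bigr|\le C\,\omega\,\sigma_\e^{|\alpha|}\qquad\text{if }j+|\alpha|=m .
\end{equation}
\end{Lemma}

\begin{proof}
Let $r=1/\omega(z)$. We have $|\sigma_\e(z')-\sigma_\e(z)|\le Cc\,\sigma_\e(z)$ and $\Sigma_r(z')\le C\sigma_\e(z)$. In the first case this follows from Lipschitz continuity. In the second it follows from \eqref{Q}, since $\|Q_t\|_{t,r}\le C\sigma_\e(z)^2$. Hence $\omega(z')\le C\omega(z)$ for small $c$. After reducing $c$ we may exchange $z$ and $z'$.

If $j+|\alpha|=m$, then $|b_{j\alpha}|\le C\sigma^{|\alpha|}$. Lemma~\ref{L-an}, applied to $b_{j\alpha}(\Phi_sz)$, gives $r|Xb_{j\alpha}|\le C\Sigma_r^{|\alpha|}$. Finally $db_{j\alpha}\,v=0$, and $|db_{j\alpha}\,\zeta|\le C\sigma_\e^{|\alpha|}$ by \eqref{bom}.
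\end{proof}

\begin{Proposition}\label{P-log}
There are $T_0,M_0>0$ such that, along every admissible curve of duration at most $T_0$,
\[
\int\omega(z(t))\,dt\le A+M_0\log(1/\e).
\]
\end{Proposition}

\begin{proof}
The polynomials $Q_t$ are nonzero and depend continuously on $t$. Their roots in the Riemann sphere can thus be labelled as continuous functions $s_1(t),\dots,s_N(t)$. We claim that, if $T_0\le r_0$ is small, each of the sets
\[
\{t:\ |s_k(t)-t|\le\delta\},\qquad\delta>0,
\]
has diameter at most $4\delta$.

Suppose that $t$ and $t'$ belong to such a set, and that $r=t'-t>4\delta$. Choose a circle of center $s_k(t)$ and radius less than $r/2$ whose distance from every root of $Q_t$ is at least $c_Nr$. If $s$ lies on this circle and $a$ is a finite root, then $|s-t|\le r$ and $|s-a|\ge c_N'(r+|t-a|)$. Taking the product over the roots, we find $|Q_t(s)|\ge c_N''\|Q_t\|_{t,r}$. On the other hand, \eqref{Q} gives
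\[
|Q_{t''}(s)-Q_t(s)|\le C\,T_0\,\|Q_t\|_{t,r},\qquad t\le t''\le t' .
\]
So, for small $T_0$, no $Q_{t''}$ vanishes on the circle, and $|s_k(t')-s_k(t)|<r/2$. Then $r<2\delta+r/2$, a contradiction. The claim is proved.

Let $d(t)=\min_k|s_k(t)-t|$. Since $|Q_t^{(k)}(t)/Q_t(t)|\le(N/d(t))^k$, we have $\omega(z(t))\le\max\{A,N/d(t)\}$. By the claim, the set where $\omega(z(t))>a$ has measure at most $4N^2/a$ for $a\ge A$. It is empty if also $a\ge C\e^{-2}$. It remains to integrate in $a$.
\end{proof}

\section{Nuij's approximation and the energy estimate}\label{S-en}

In \S\S\ref{S-en}--\ref{S-NM} we also assume Hypothesis~\ref{HB}. As in \cite{ST}, we separate the roots by Nuij's lemma \cite{Nu}. It states that, if a polynomial $q$ has only real roots and $a\ne0$ is real, then $q+aq'$ has only real roots, and their largest multiplicity is lower by one, unless it was already one, in which case it stays one. We put
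\[
P_0(z;\tau,\xi)=P(z;\tau-\mu\cdot\xi,\xi),\qquad
P_\e=(1-\e^2|\xi|^2\de_\tau^2)^mP_0=P_0+\sum_{j+|\alpha|=m}d_{j\alpha}\,\tau^j\xi^\alpha .
\]
The coefficients of $P_0$ are $b_{m0}=1$ and the $b_{j\alpha}$ with $j+|\alpha|=m$. Each $d_{j\alpha}$ is a combination of terms $\e^{2l}b_{j+2l,\alpha'}$ with $l\ge1$ and $|\alpha'|=|\alpha|-2l$. By \eqref{bom},
\begin{equation}\label{dder}
|\de_z^\kappa d_{j\alpha}|\le C_\kappa\,\e\,\sigma_\e^{\max\{|\alpha|-1-|\kappa|,\,0\}} .
\end{equation}

Consider the polynomials $\sigma_\e^{-m}P_\e(z;\sigma_\e\tau,G\xi)$, where $G$ is a real matrix with $\|G\|,\|G^{-1}\|\le2$. They form a bounded set, whose closure consists of strictly hyperbolic polynomials. Indeed, along a convergent sequence we may assume that $\e/\sigma_\e\to a$. The limit is strictly hyperbolic by Nuij's lemma if $a>0$, and by Hypothesis~\ref{HB} if $a=0$.

We fix a compact neighborhood $\mathcal K$ of this closure in the set of real, homogeneous, strictly hyperbolic polynomials which are monic in $\tau$. We fix $\Gamma$ larger than the modulus of all their roots for $|\xi|=1$, and then $\Lambda$ such that
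\begin{equation}\label{Lam}
\Lambda>|\mu|+4\Gamma\sigma_\e\qquad\text{on }\cN,\text{ for all }\e\le1/2 .
\end{equation}

\begin{Lemma}\label{L-cl}
Let $\mathcal P$ be a homogeneous operator of order $m$ in the variables $(s,Y)\in\R^{1+n}$, with Lipschitz coefficients and with symbol in $\mathcal K$ at each point. Let $\mathcal C=\{|Y|\le\Gamma s\}$, and let $O$ be a set such that $O-\mathcal C\subset O$. Then
\[
\gamma\sum_{|\kappa|<m}\|e^{-\gamma s}\de^\kappa v\|_{L^2(O)}\le C\,\|e^{-\gamma s}\mathcal Pv\|_{L^2(O)},
\qquad v\in\Ci_0(\R^{1+n}),\quad\gamma\ge\gamma_0,
\]
where $C$ and $\gamma_0$ depend only on $\mathcal K$, $\Gamma$ and the Lipschitz constant.
\end{Lemma}

\begin{proof}
For $O=\R^{1+n}$ this is the classical estimate for strictly hyperbolic operators \cite[Ch.~IX]{H}. In general the boundary of $O$, if not empty, is a Lipschitz graph, so $O$ is measurable. If the coefficients are smooth, let $v'$ be the forward solution of $\mathcal Pv'=1_O\,\mathcal Pv$. By the finite speed of propagation, $v'=v$ in the interior of $O$, and we apply the classical estimate to $v'$. For Lipschitz coefficients we mollify them and pass to the limit.
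\end{proof}

Let $\Omega$ be a cone of slope $\Lambda$ and height $T$; to simplify the notation we take $t_0=0$, $x_0=0$. Let $p=K+3m$. We consider a function $u\in\Ci(\Omega)$, with residual $e$, such that
\begin{equation}\label{uass}
z_u(\Omega)\subset\cN,\qquad\|u\|_p\le R,\qquad\|e\|_K\le\e .
\end{equation}
We assume that $T$ is small in terms of $R$. The constants below depend on $R$, but not on $\e$ or $T$. We define, with coefficients evaluated at $z_u$,
\[
L=D^m+\sum_Ib_{j\alpha}\,\de_x^\alpha D^j,\qquad L_\e=L+\sum d_{j\alpha}\,\de_x^\alpha D^j .
\]
Let $\Ci_+$ be the space of the smooth functions on $\Omega$ vanishing to infinite order at $t=0$. The operator $L_\e$ is strictly hyperbolic, with speeds less than $\Lambda$. Hence it is a bijection of $\Ci_+$.

We pass to Lagrangian coordinates $(t,y)$, defined by $\de_tx=\mu(z_u(t,x))$ and $x(0,y)=y$. Then $D=\de_t$, and $\Omega$ becomes a set $\Omega'$. For small $T$, the matrix $\de x/\de y$ and its inverse have norm at most $2$. For $\alpha\neq0$, $\de_x^\alpha$ is a combination of the $\de_y^\beta$ with $1\le|\beta|\le|\alpha|$, with coefficients bounded in $\mathscr C^m$. By \eqref{bom} and \eqref{dder},
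\begin{equation}\label{cder}
L_\e=\de_t^m+\sum_Ic_{j\beta}\,\de_t^j\de_y^\beta,\qquad
|\de_y^\kappa c_{j\beta}|\le C\,\omega^{m-j-|\beta|}\sigma_\e^{|\beta|-|\kappa|}\quad\text{for }|\kappa|\le|\beta| .
\end{equation}

A Lipschitz curve $(t,y(t))$ in $\Omega'$ is called \emph{causal} if $|\dot y|\le2\Gamma\sigma_\e$. Along such a curve $|\dot x-\mu|\le4\Gamma\sigma_\e$. Together with \eqref{uass}, this shows that $z_u$ maps causal curves to admissible curves, with $C_0$ depending only on $R$. We define
\[
\psi(t,y)=\sup\int_0^t\omega\,dt',
\]
the supremum being taken over the causal curves which go from the base to $(t,y)$. Along any causal curve, $\psi$ increases by at least $\int\omega\,dt$. By Proposition~\ref{P-log},
\begin{equation}\label{psi}
0\le\psi\le A+M_0\log(1/\e).
\end{equation}
Finally, we introduce the energy density
\[
E[w]=\sum_{j+|\beta|<m}\omega^{m-j-|\beta|}\,\sigma_\e^{|\beta|}\,|\de_t^j\de_y^\beta w| .
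\]

\begin{Proposition}\label{P-en}
There are $\gamma$ and $C$, independent of $\e$, $A$ and $T$, such that
\[
\|e^{-\gamma\psi}E[w]\|_{L^2(\Omega')}\le C\,\|e^{-\gamma\psi}L_\e w\|_{L^2(\Omega')},\qquad w\in\Ci_+ .
\]
\end{Proposition}

\begin{proof}
Fix $(t_1,y_1)\in\Omega'$, and let $\omega_1,\sigma_1$ be the values of $\omega,\sigma_\e$ at this point. Put
\[
s=\omega_1(t-t_1),\qquad Y=\omega_1(y-y_1)/\sigma_1,\qquad\Pi=\{|s|<c,\ |Y|<c\},
\]
with $c$ small. If $(t,y)$ and $(t',y')$ belong to $\Pi\cap\Omega'$ and $t\le t'$, then the vertical segment from $(t,y')$ to $(t',y')$ is a causal curve in $\Pi\cap\Omega'$. Moreover $|z_u(t,y)-z_u(t,y')|\le C|y-y'|$. So Lemma~\ref{L-slow} gives $\sigma_1/2\le\sigma_\e\le2\sigma_1$ and $c_1\omega_1\le\omega\le\omega_1/c_1$ on $\Pi\cap\Omega'$, for some $c_1>0$.

By \eqref{cder}, the operator $\omega_1^{-m}L_\e$ has bounded coefficients in the variables $(s,Y)$. The same comparison of two points, with \eqref{bom} and \eqref{bt}, shows that its principal coefficients are Lipschitz on $\Pi\cap\Omega'$, with a constant independent of the box and of $c$. We extend them to $\R^{1+n}$ with the same Lipschitz constant and the same oscillation, which is $O(c)$. For small $c$ we obtain an operator $\mathcal P$ as in Lemma~\ref{L-cl}.

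Let $q\in\Pi\cap\Omega'$ and $q'\in\Pi\cap\{t\ge0\}$, with $q-q'\in\mathcal C$. The segment from $q$ to $q'$ is causal as long as it stays in $\Omega'$, and by \eqref{Lam} it cannot leave $\Omega'$. Hence $q'\in\Omega'$, and the function $\Theta=e^{-2\gamma(\psi-c_1s)}$ satisfies $\Theta(q')\ge\Theta(q)$. For $a>0$ let
\[
O_a=\{q\in\Pi\cap\Omega':\ \Theta(q)>a\}.
\]
We have just shown that $(O_a-\mathcal C)\cap\Pi\cap\{t\ge0\}=O_a$. In particular, $\psi$ is measurable.

Extend $w$ to a smooth function vanishing for $t<0$. Let $\chi(s,Y)\in\Ci_0(\Pi)$ be a fixed cut-off function, equal to $1$ on the half box $\frac12\Pi$. We apply Lemma~\ref{L-cl} to $\chi w$ and to the set $O_a-\mathcal C$, with parameter $c_1\gamma$. We square the inequality and integrate it in $a$. On $\Pi\cap\Omega'$ we have
\[
E[w]\approx\omega_1^m\sum_{|\kappa|<m}|\de_{s,Y}^\kappa w|,\qquad
\omega_1^m|\mathcal P(\chi w)|\le C\bigl(|L_\e w|+E[w]\bigr).
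\]
Therefore, with $C$ independent of $\gamma$,
\[
\gamma^2\int_{\frac12\Pi\cap\Omega'}e^{-2\gamma\psi}E[w]^2
\le C\int_{\Pi\cap\Omega'}e^{-2\gamma\psi}\bigl(|L_\e w|^2+E[w]^2\bigr).
\]

Now choose centers in $\Omega'$ one after the other, each outside the half boxes already chosen. After finitely many steps the half boxes cover $\Omega'$. The boxes containing a given point of $\Omega'$ have comparable dimensions and separated centers, so their number is bounded. We sum over the boxes and take $\gamma$ large.
\end{proof}

\section{Estimate of the higher derivatives}\label{S-der}

In addition to \eqref{uass}, we now assume that for some $\lambda\in[1,1/\e]$
\begin{equation}\label{uhigh}
\|u\|_{p+k}\le R_k\lambda^k,\qquad k\ge0 .
\end{equation}

\begin{Proposition}\label{P-lin}
There is $M$, depending on $R$ but not on the $R_k$, such that the following holds for each integer $q\ge1$.
\begin{enumerate}
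\item If $f\in\Ci_+$ and $\|f\|_k\le R_k\lambda^k$ for all $k$, there is $w\in\Ci_+$ such that
\[
\|w\|_k\le C_k\,\e^{-M}\lambda^k\quad\text{for all }k,\qquad\|Lw-f\|_0\le C\,\e^{-M}(\e\lambda)^q .
\]
\item If $\lambda=1$, every $w\in\Ci_+$ satisfies
$\|w\|_{L^2}\le C\e^{-M}\bigl(\|Lw\|_q+\e^q\|w\|_{q+m}\bigr)$.
\end{enumerate}
Each constant depends only on $R$, $q$, $k$ and finitely many $R_l$.
\end{Proposition}

\begin{proof}
By the chain rule and Gr\"onwall's lemma, the Lagrangian map and its inverse have $\mathscr C^{p-m+k}$ norms $O(\lambda^k)$. So we may work in the variables $(t,y)$. In these variables the coefficients of $L_\e$ and of $\e^{-1}(L_\e-L)$ have $\mathscr C^{m+k}$ norms $O(\lambda^k)$. Put
\[
[w]_k=\sum_{|\kappa|\le k}\lambda^{-|\kappa|}\|e^{-\gamma\psi}E[\de_y^\kappa w]\|_{L^2},\qquad
\langle f\rangle_k=\sum_{|\kappa|\le k}\lambda^{-|\kappa|}\|e^{-\gamma\psi}\de_y^\kappa f\|_{L^2}.
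\]
We claim that, if $A$ is large in terms of $k$ and of finitely many $R_l$,
\begin{equation}\label{two}
[w]_k\le C\,\langle L_\e w\rangle_k,\qquad\langle(L_\e-L)w\rangle_k\le C_k\,\e\lambda\,[w]_{k+1}.
\end{equation}

The commutator $[\de_y^\kappa,L_\e]w$ is a combination of the terms $\de_y^{\kappa'}c_{j\beta}\;\de_t^j\de_y^{\beta+\kappa-\kappa'}w$, with $l=|\kappa'|\ge1$. If $l\le|\beta|$, then by \eqref{cder} such a term is bounded by $C\omega^{-l}E[\de_y^{\kappa''}w]$, for some $\kappa''$ with $|\kappa''|=|\kappa|$. If $l>|\beta|$, it is bounded by $C_k\lambda^{l-|\beta|}\omega^{-1}E[\de_y^{\kappa''}w]$, with $|\kappa''|=|\kappa|-l+|\beta|$. Since $\omega\ge A$, Proposition~\ref{P-en} gives
\[
[w]_k\le C\langle L_\e w\rangle_k+C_kA^{-1}[w]_k,
\]
whence the first inequality in \eqref{two}.

By \eqref{dder}, the $y$-derivatives of order $l$ of the coefficient of $\de_t^j\de_y^\beta$ in $L_\e-L$ are $O(\e\sigma_\e^{|\beta|-1-l})$ if $l<|\beta|$, and $O(\e\lambda^{l-|\beta|})$ otherwise. The corresponding term of $\de_y^\kappa(L_\e-L)w$ is bounded by $C\e E[\de_y^{\kappa''}w]$ with $|\kappa''|=|\kappa|+1$ in the first case. In the second case it is bounded by $C_k\e\lambda^{l-|\beta|}E[\de_y^{\kappa''}w]$ with $|\kappa''|=|\kappa|-l+|\beta|$. This proves the second inequality.

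Note that, by \eqref{psi}, $1\le e^{\gamma\psi}\le e^{\gamma A}\e^{-\gamma M_0}$. Thus the choice of $A$ affects the constants, but not the power of $\e$.

(1) Define $w_l\in\Ci_+$ by $L_\e w_0=f$ and $L_\e w_{l+1}=(L_\e-L)w_l$. Let $w=w_0+\dots+w_{q-1}$, so that
\[
Lw-f=-(L_\e-L)\,w_{q-1}.
\]
These functions do not depend on $A$. By \eqref{two}, $[w_l]_k\le C(\e\lambda)^l\langle f\rangle_{k+l}\le C(\e\lambda)^l$. Since $E[w]\ge\sum_{j<m}|\de_t^jw|$, we obtain
\[
\|\de_t^j\de_y^\kappa w_l\|_{L^2}\le C\,\e^{-\gamma M_0}(\e\lambda)^l\lambda^{j+|\kappa|}
\]
for $j<m$. The equations for the $w_l$ extend this to all $j$, by induction. We return to the variables $(t,x)$ and apply Sobolev's inequality. Its constant does not depend on $T$, since the functions extend by zero to $t<0$. It costs a factor $\lambda^{n+1}\le\e^{-n-1}$. So (1) holds as soon as $M\ge\gamma M_0+n+1+m$.

(2) By \eqref{two}, $[w]_k\le C\langle Lw\rangle_k+C\e\,[w]_{k+1}$. Iterating, we find $[w]_0\le C\langle Lw\rangle_q+C\e^q[w]_q$. Since $\omega\le A+C\e^{-2}$, we have $[w]_q\le C\e^{-2m}\|w\|_{q+m}$. So (2) holds as soon as $M\ge\gamma M_0+2m$.
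\end{proof}

\section{Construction of the solution}\label{S-NM}

We now prove the sufficiency part of Theorem~\ref{T1}. By Proposition~\ref{P-eq} we can fix $K$ for which \eqref{CK} holds, and then $\Lambda$ as in \eqref{Lam}.

We extend the elements of $\Ci_+$ by zero to the convex set $\{t\le T,\ |x|\le\rho-\Lambda t\}$. There is a real Schwartz function supported in $\{|x|\le\Lambda t\}$, with integral $1$ and with all the higher moments equal to zero \cite[\S4]{Ry}. Convolution with its dilates defines operators $S_\lambda$ on $\Ci_+$, for $\lambda\ge1$, such that
\[
\|S_\lambda w\|_{k+l}\le C\lambda^l\|w\|_k,\quad
\|w-S_\lambda w\|_k\le C\lambda^{-l}\|w\|_{k+l},\quad
\|S_\lambda w\|_k\le C\lambda^{k+n+1}\|w\|_{L^2}.
\]
The constants do not depend on $T$. Optimizing in $\lambda$, we get
\begin{equation}\label{interp}
\|w\|_k\le C\|w\|_0^{3/4}\|w\|_{4k}^{1/4},\qquad
\|w\|_k\le C\|w\|_{L^2}^{3/4}\|w\|_{4(k+n+1)}^{1/4}.
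\end{equation}

\emph{Existence.}
The data and the equation determine all the derivatives of the solution on the base of $\Omega$. By Borel's lemma there is a smooth $u_0$ with these derivatives, and its residual $e_0$ belongs to $\Ci_+$. Given $k_0$, we can choose $u_0$ bounded in $\mathscr C^{k_0}$ for all $(t_0,\varphi)$ in a neighborhood $\mathcal U$ of $(0,\bar\varphi)$. Keeping this bound, we can make $u_0$ bounded in every $\mathscr C^k$ on any given bounded subset of $\mathcal U$. We fix $\rho$ and $R$, in terms of the derivatives determined by $\bar\varphi$, so that $z_{u_0}$ lies in the half ball $\frac12\cN$ and $\|u_0\|_p\le R-1$ whenever $T$ and $\mathcal U$ are small.

Let $M$ be as in Proposition~\ref{P-lin}, and put
\[
\theta=\frac1{100\,(M+p)},\qquad q\ge4/\theta,\qquad\lambda_{\nu+1}=\lambda_\nu^{5/4},
\]
with $\lambda_0$ large. We construct $u_{\nu+1}=u_\nu+S_{\lambda_{\nu+1}}w_\nu$, with $w_\nu\in\Ci_+$, so that the residuals $e_\nu$ and the corrections satisfy
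\begin{equation}\label{ind}
\eta_\nu:=\|e_\nu\|_0\le\lambda_\nu^{-2/\theta},\qquad\|w_l\|_p\le\lambda_l^{-1}\quad\text{for }l<\nu .
\end{equation}
Since $\eta_0\le CT$, this holds for $\nu=0$ if $T$ is small.

Assume \eqref{ind} at step $\nu$, and drop the index from $\lambda_\nu$ and $\eta_\nu$. If $\eta=0$, then $u_\nu$ is a solution and we take all further corrections equal to zero. Otherwise we observe that, for large $\lambda_0$, $z_{u_\nu}$ lies in $\cN$, $\|u_\nu\|_p\le R$, and \eqref{uhigh} holds with constants independent of $\nu$ and $\lambda_0$. Thus $\|e_\nu\|_k\le C_k\lambda^k$, and \eqref{interp} improves this to
\[
\|e_\nu\|_k\le C_k\,\eta^{3/4}\lambda^k .
\]
Let $\e=\eta^\theta$. As $\lambda\le\eta^{-\theta/2}$, we have $\e\lambda\le\eta^{\theta/2}$, and $\|e_\nu\|_K\le\e$ for large $\lambda_0$. Proposition~\ref{P-lin}, applied to $f=-\eta^{-3/4}e_\nu$, yields $w_\nu$ such that
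\begin{equation}\label{wnu}
\|w_\nu\|_k\le C_k\,\eta^{3/4-M\theta}\lambda^k,\qquad\|Lw_\nu+e_\nu\|_0\le C\eta^2 .
\end{equation}
In particular $\|w_\nu\|_p+\|e_\nu\|_m\le C\eta^{2/3}\le\lambda^{-1}$. By Taylor's formula and \eqref{off},
\[
e_{\nu+1}=(e_\nu+Lw_\nu)+L(S_{\lambda_{\nu+1}}-1)w_\nu
+O\bigl(\|e_\nu\|_m\|w_\nu\|_m+\|w_\nu\|_m^2\bigr).
\]
The second term is $O(\lambda_{\nu+1}^{-k}\lambda_\nu^{m+k})$ for every $k$. Hence
\begin{equation}\label{rec}
\eta_{\nu+1}\le C\,\eta_\nu^{4/3}+C_l\,\lambda_{\nu+1}^{-l}\qquad\text{for every }l .
\end{equation}
Since $4/3>5/4$, this gives \eqref{ind} at step $\nu+1$ if $\lambda_0$ is large. Only finitely many norms of $u_0$ have entered the choice of $\lambda_0$ and $T$. This determines $k_0$, so that $T$ is the same for all the data in $\mathcal U$.

By \eqref{rec}, a bound $\eta_\nu=O(\lambda_\nu^{-a})$ implies $\eta_\nu=O(\lambda_\nu^{-16a/15})$. So $\eta_\nu=O(\lambda_\nu^{-a})$ for every $a$. By \eqref{wnu}, $u_\nu$ converges in $\Ci(\Omega)$ to a solution $u$. Each norm of $u$ is bounded in terms of finitely many norms of $u_0$.

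\emph{Uniqueness.}
Let $u'$ be another smooth solution with the same data in a smaller cone. Then $w=u'-u\in\Ci_+$. Let $\eta(T')$ be the $L^2$ norm of $w$ on the part of that cone where $t\le T'$. If $\eta(T')$ is small, Taylor's formula and \eqref{interp} give on this part
\[
\|Lw\|_q\le C\|w\|_{q+m}^2\le C\eta^{3/2},
\]
where $L$ is the linearization at $u$. As $u$ has zero residual, Proposition~\ref{P-lin}(2) applies with any $\e\in\left]0,1/2\right]$. If $\eta>0$ we take $\e=\eta^\theta$ and obtain $\eta\le C\eta^{4/3}$, with $C$ independent of $T'$. Since $\eta$ is continuous and $\eta(0)=0$, it vanishes identically.

\emph{Continuous dependence.}
A convergent sequence in $\mathcal U$ is bounded, so the corresponding solutions are bounded in every $\mathscr C^k$. By Ascoli's theorem and uniqueness, they converge in $\Ci$ to the solution with the limit data. \qed

\section{Necessity of the conditions}\label{S-nec}

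We now assume that the Problem is well-posed at $\bar\varphi$, and make no other hypothesis. By continuity, there are $k$ and $\delta_0>0$ such that the solutions exist and are uniformly bounded in $\mathscr C^{2m+2}$ for $|t_0|+\|\varphi-\bar\varphi\|_k<\delta_0$.

Fix $K\ge\max\{k,4m\}$, and let $\bar\pi$ be the Taylor polynomial of $\bar\varphi$ of degree $K$ at the origin. There is a cut-off function $\chi$, equal to $1$ near the origin, such that $\|\chi(\bar\pi-\bar\varphi)\|_k<\delta_0/2$. Using the data $\bar\varphi+\chi(\varphi'-\bar\varphi)$ and the local uniqueness in Definition~\ref{WP}, we obtain:

\smallskip
$(*)$ \emph{The smooth solutions which are defined in a cone of slope $\Lambda$ close to the origin, and whose data are the restriction of some $\varphi'$ close to $\bar\pi$ in $\mathscr C^k$, are uniformly bounded in $\mathscr C^{2m+2}$.}
\smallskip

We shall contradict $(*)$ if Hypothesis~\ref{HA} fails, or if it holds and \eqref{CK} fails. By Proposition~\ref{P-eq}, this will complete the proof of Theorem~\ref{T1}.

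Let $z(\theta)=(t_\theta,x_\theta,\dots)$ be an analytic curve in $J_K$, defined for small $\theta$. Let $\tilde u$ be the truncated solution through $z(\theta)$, and $\tilde e$ its residual. We use the Lagrangian coordinates $(t,Y)$ of $\tilde u$, normalized by $Y=x-x_\theta$ at $t=t_\theta$. By \eqref{trunc} and \eqref{off}, the linearization $\tilde L$ at $\tilde u$ and the residual satisfy
\begin{equation}\label{Ltil}
\begin{gathered}
\tilde L=\de_t^m+\sum_Ic_{j\alpha}(\theta,t-t_\theta,Y)\,\de_t^j\de_Y^\alpha,\\
c_{j\alpha}(\theta,0,0)=b_{j\alpha}(z(\theta)),\qquad\tilde e=O(|Y|^{K+1}).
\end{gathered}
\end{equation}
All these functions are holomorphic in $(\theta,t-t_\theta,Y)$ near zero, and real for real arguments.

\begin{Lemma}\label{L-scale}
Suppose that Hypothesis~\ref{HA} or \eqref{CK} fails. Then there are a curve $z(\theta)$, with $z(0)$ as close to $\bar z$ as we wish, positive powers $r,h,h_1,\delta$ of $\theta$, and real points $(t_1,Y_1)$, with
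\[
h\le r,\qquad h_1^2\le h\le\delta h_1,\qquad t_1-t_\theta\to0,\qquad|Y_1|\le Ch_1\qquad(\theta\to0^+),
\]
such that, in the variables $(s,y)$ defined by $t=t_1+rs$, $Y=Y_1+hy$,
\begin{equation}\label{B}
r^m\tilde L=\de_s^m+\sum_IB_{j\alpha}\,\de_s^j\de_y^\alpha,\qquad
B_{j\alpha}=B^0_{j\alpha}+O(\delta)\quad\text{for complex }|s|,|y|\le1/\delta .
\end{equation}
Here the $B^0_{j\alpha}$ are real constants. Moreover, putting $P^0(\tau,\xi)=\tau^m+\sum B^0_{j\alpha}\tau^j\xi^\alpha$, there are $\xi\in\R^n$, $\gamma>0$ and $\varpi\ge1$ such that, for each integer $l$, the largest real part of the roots of $P^0(\,\cdot\,,il\xi)$ is $\gamma|l|^{1/\varpi}$.
\end{Lemma}

\begin{proof}
If Hypothesis~\ref{HA} fails, we take for $z(\theta)$ a fixed jet at which $P$ has a non-real root. We put $r=h=\theta$, $h_1=\delta=\theta^{1/2}$ and $(t_1,Y_1)=(t_\theta,0)$. Then $P^0=P_0(z(0);\cdot,\cdot)$, and the conclusion holds with $\varpi=1$.

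Assume now that Hypothesis~\ref{HA} holds and \eqref{CK} fails. Then, for some $(j,\alpha)$ with $\alpha\ne0$ and $j+|\alpha|<m$, the point $(\bar z,0,0)$ lies in the closure of the semianalytic set
\[
\Bigl\{(z,r',\e):\ r',\e>0,\quad\Bigl(\sum_{k\le N}r'^k|X^k\Delta(z)|\Bigr)^{|\alpha|}
<\e\,r'^{\,2(m-j-|\alpha|)}\,b_{j\alpha}(z)^2\Bigr\}.
\]
By the curve selection lemma \cite{L}, there is an analytic curve issuing from this point and lying in the set for $\theta>0$. On it $r'\approx\theta^a$ for some $a>0$. Define $d_1$ by $\theta^{a(m-j)}|b_{j\alpha}(z(\theta))|\approx\theta^{d_1|\alpha|}$. Then $d_1>a$ and, by \eqref{Sig},
\begin{equation}\label{small}
\theta^a\,\Sigma_{\theta^a}(z(\theta))=o(\theta^{d_1}).
\end{equation}

For $a\le d\le d_1$ and for all $(j,\alpha)\in I$, consider the dilated coefficients
\begin{equation}\label{dil}
\theta^{a(m-j)-d|\alpha|}\,c_{j\alpha}(\theta,\theta^as',\theta^dy').
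\end{equation}
Each of them, if not identically zero, has an expansion in a discrete set of powers of $\theta$, with coefficients polynomial in $(s',y')$. Its leading exponent is continuous in $d$, being the minimum of finitely many affine functions.

This exponent is positive if $\alpha=0$. It is positive also if $j+|\alpha|=m$. Indeed, for real $|s'|,|y'|\le1$ we have $\sigma\le\Sigma_{\theta^a}(z(\theta))+C\theta^d$ and $|c_{j\alpha}|\le C\sigma^{|\alpha|}$, so \eqref{dil} tends to zero by \eqref{small}. For $d=a$ all the exponents are positive. For $d=d_1$ one of them is $\le0$, by \eqref{Ltil}. We fix $d\in\left]a,d_1\right]$ such that the smallest exponent is zero.

Then \eqref{dil} equals $\pi_{j\alpha}(s',y')+O(\theta^\kappa)$ on complex compact sets, for some $\kappa>0$. The $\pi_{j\alpha}$ are real polynomials, not all zero, and $\pi_{j\alpha}=0$ unless $0<|\alpha|<m-j$. Choose a real point $(s_0,y_0)$ at which none of the nonzero $\pi_{j\alpha}$ vanishes, and put
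\[
\varpi=\min\bigl\{(m-j)/|\alpha|:\ \pi_{j\alpha}\ne0\bigr\}>1 .
\]
We dilate again, setting $s'=s_0+\theta^{a'}s$ and $y'=y_0+\theta^{\varpi a'}y$, with $0<m\varpi a'<\min\{\kappa,d\}$. Thus
\[
r=\theta^{a+a'},\qquad h=\theta^{d+\varpi a'},\qquad h_1=\theta^d .
\]
This multiplies \eqref{dil} by $\theta^{a'(m-j-\varpi|\alpha|)}$. So \eqref{B} holds if $\delta$ is a power of $\theta$ with small positive exponent. We have $B^0_{j\alpha}=\pi_{j\alpha}(s_0,y_0)$ if $j+\varpi|\alpha|=m$, and $B^0_{j\alpha}=0$ otherwise.

Since $P^0\ne\tau^m$, there is a real $\xi$ such that $P^0(\,\cdot\,,i\xi)$ has a root $\tau\ne0$. By quasi-homogeneity, $e^{i\pi\nu/\varpi}\tau$ is a root of $P^0(\,\cdot\,,(-1)^\nu i\xi)$ for every integer $\nu$. As $0<\pi/\varpi<\pi$, one of these numbers has positive real part. Finally, the roots for $-\xi$ are the conjugates of those for $\xi$, and the roots for $l\xi$, $l>0$, are $l^{1/\varpi}$ times those for $\xi$.
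\end{proof}

Put $S=(\log\theta)^2$. Following the idea of \cite{Me}, we introduce the Banach algebra $\mathscr E$ of the series
\[
H=\sum_{l\in\mathbb Z,\ \beta\in\mathbb N^n}H_{l\beta}(s)\,e^{il\vartheta}\eta^\beta,\qquad H_{l\beta}\in\mathscr C^0([0,S]),
\]
with the norm
\[
\|H\|=\sum_{l,\beta}\ \max_{0\le s\le S}\,|H_{l\beta}(s)|\,\exp\bigl\{\gamma(S-s)|l|+(2-s/S)(|l|+|\beta|)\bigr\}.
\]
Let $\mathbb D$ be the complex polydisc of radius $8>e^2$ in the variable $\eta$. A continuous function of $(s,\eta)$, holomorphic in $\eta\in\mathbb D$, has norm bounded by a fixed multiple of its supremum. We denote by $\mathcal RH$ the solution $V$ of $P^0(\de_s,\xi\de_\vartheta)V=H$ with zero data at $s=0$.

\begin{Lemma}\label{L-R}
If $j<m$ and $j+\nu+|\kappa|\le m$, then $\|\de_s^j\de_\vartheta^\nu\de_\eta^\kappa\,\mathcal RH\|\le CS^{2m}\|H\|$.
\end{Lemma}

\begin{proof}
On the mode $l$, $\mathcal R$ is the convolution with a function $g_l(s)$. Its derivative $g_l^{(j)}(s)$ is the divided difference of $\tau^je^{\tau s}$ at the roots of $P^0(\,\cdot\,,il\xi)$. These roots are $O(|l|)$, with real part at most $\gamma|l|$. Hence, for $0\le s\le S$,
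\[
|g_l^{(j)}(s)|\le C\,s^{m-1-j}(1+s|l|)^m\,e^{\gamma|l|s}\le C\,S^m\,s^{m-1-j}\,e^{\gamma|l|s+|l|s/(2S)} .
\]
So $\de_s^j\mathcal R$ multiplies the weighted maximum of $H_{l\beta}$ at most by
\[
CS^m\int_0^Ss^{m-1-j}e^{-(|l|+|\beta|)s/(2S)}\,ds\le CS^{2m}(1+|l|+|\beta|)^{j-m}.
\]
The derivatives in $\vartheta$ and $\eta$ cost at most $(|l|+|\beta|)^{\nu+|\kappa|}$.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem~\ref{T1}]
Let $\tau_0$ be a root of $P^0(\,\cdot\,,i\xi)$ with real part $\gamma$. Put $W=\delta^{-1/4}$ and
\[
v^0(s,y)=e^{-y\cdot y/W^2}\bigl(e^{\tau_0(s-S)+i\xi\cdot y}+e^{\bar\tau_0(s-S)-i\xi\cdot y}\bigr).
\]
We solve \eqref{eq} with the Cauchy data of $\tilde u+h^{2m}v^0$ at $t=t_1$. Since $e^{-\gamma S}$ is smaller than any power of $\theta$, these data converge in $\Ci$, on a fixed neighborhood of $x_\theta|_{\theta=0}$, to the polynomials with jet $z(0)$. So they are as required in $(*)$ if $z(0)$ is close enough to $\bar z$. We construct the solution in the region
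\begin{equation}\label{region}
0\le s\le S,\qquad h|y|\le C_1rS .
\end{equation}
For large $C_1$, this region contains a cone of slope $\Lambda$ and height $rS\to0$ whose top contains the point $s=S$, $y=0$ in its interior. We work near each real point $y_1$ with $h|y_1|\le C_1rS$.

\emph{Case $|y_1|\le W^3$.}
We look for $u=\tilde u+h^{2m}V(s,\vartheta,\eta)$, with $\vartheta=\xi\cdot y$ and $y=y_1+W\eta$. Then $\de_y$ acts as $\xi\de_\vartheta+W^{-1}\de_\eta$. The equation reads
\begin{equation}\label{pert}
\tilde L(u-\tilde u)=-\tilde e+\mathcal Q,
\end{equation}
where $\mathcal Q$ is holomorphic and vanishes to second order in the derivatives $\de_t^j\de_Y^\alpha(u-\tilde u)$, $(j,\alpha)\in I$. As $h\le r$, these are $O(h^m)$ times derivatives of $V$. For $\eta\in\mathbb D$ we have $|y|\le1/\delta$ and $|Y|\le Ch_1$, hence $\tilde e=O(h_1^{4m})=O(h^{2m})$. We multiply \eqref{pert} by $r^mh^{-2m}$ and use \eqref{B}. It is then enough to solve an equation
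\begin{equation}\label{fix}
P^0(\de_s,\xi\de_\vartheta)V=G\bigl(s,\eta,(\de_s^j\de_\vartheta^\nu\de_\eta^\kappa V)_{j<m,\ j+\nu+|\kappa|\le m}\bigr).
\end{equation}
Here $G$ is holomorphic and $O(\theta^c)$, for some $c>0$, when $0\le s\le S$, $\eta\in\mathbb D$ and the other arguments lie in any fixed bounded set.

Let $V^0(s,\vartheta,\eta)$ be the function corresponding to $v^0$. It satisfies $P^0(\de_s,\xi\de_\vartheta)V^0=0$. It is bounded in $\mathscr E$, together with its derivatives, uniformly in $\theta$ and $y_1$. Setting $V=V^0+\mathcal RH$, we turn \eqref{fix} into a fixed point problem for $H$. By Lemma~\ref{L-R}, for small $\theta$ this is a contraction on the ball $\|H\|\le\theta^{c/2}$. We obtain a real solution with
\begin{equation}\label{close}
\|V-V^0\|\le CS^{2m}\theta^{c/2}\longrightarrow0 .
\end{equation}

\emph{Case $|y_1|>W^3$.}
We put $\varrho=|y_1|/(100n)$ and $y=y_1+\varrho\eta$, and look for $u=\tilde u+(h\varrho)^{2m}V(s,\eta)$. The $y$-derivatives of $B_{j\alpha}$ of order less than $|\alpha|$ are bounded at $y=0$, by \eqref{B}. Those of order $|\alpha|$ are $O(r)$ for $h|y|$ small, because $B_{j\alpha}=r^{m-j}h^{-|\alpha|}c_{j\alpha}$. By Taylor's formula,
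\[
\varrho^{-|\alpha|}B_{j\alpha}=O(\varrho^{-1}+r),\qquad\eta\in\mathbb D .
\]
Next, $|Y|\le C(h\varrho)^{1/2}$, so $\tilde e=O((h\varrho)^{2m})$. Since $h\varrho\le C_1rS$, the arguments of $\mathcal Q$ are $O((h\varrho S)^m)$ times derivatives of $V$. Multiplying \eqref{pert} by $r^m(h\varrho)^{-2m}$, we find again an equation of the form \eqref{fix}. It is now posed for functions independent of $\vartheta$, on which $P^0(\de_s,\xi\de_\vartheta)=\de_s^m$.

For $\eta\in\mathbb D$ we have $\operatorname{Re}(y\cdot y)\ge|y_1|^2/2$. So the Cauchy data of $V$ are bounded by
\[
C\exp\bigl\{-\gamma S+C|y_1|-|y_1|^2/(2W^2)\bigr\}\le Ce^{-\gamma S}.
\]
We take for $V^0$ the polynomial in $s$ of degree less than $m$ with these data. The same contraction gives a solution for $0\le s\le S$.

These local solutions are smooth in $s$, holomorphic in $y$, and have the same Cauchy data. By the uniqueness part of the Cauchy--Kowalevski theorem, which needs no analyticity in time \cite{Ns}, they agree on the overlaps. They define a smooth solution $u$ on \eqref{region}. By \eqref{close} with $y_1=0$,
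\[
\bigl|(\xi\cdot\de_Y)^{2m+2}(u-\tilde u)\bigr|=h^{-2}\bigl(2|\xi|^{4m+4}+o(1)\bigr)\qquad\text{at }s=S,\ y=0 .
\]
Since $\tilde u$ and the Lagrangian map are bounded in every $\mathscr C^l$, this contradicts $(*)$.
\end{proof}

\section{The Colombini--Orr\`u condition}\label{S-CO}

\begin{proof}[Proof of Corollary~\ref{Cor}]
On functions of $(u_t,u_x)$ we have
\[
X=D=(u_{tx}+\mu u_{xx})\,\mathcal Y+\Delta\,u_{xx}\,\de_{u_t}.
\]
It follows that
\[
\ell=D\mu-2(u_{tx}+\mu u_{xx})\,\mathcal Y\mu+u_{xx}\,\mathcal Y\Delta=-X\mu+O(\sigma).
\]
Thus \eqref{CK} means that $r|X\mu|\le C\Sigma_r$. By \eqref{Sig} and Lemma~\ref{L-an}, this is equivalent to
\[
\osc_{|s|\le r}\mu(\Phi_sz)\le C\,\Sigma_r(z).
\]
Along the piece of orbit $\{\Phi_sz:|s|\le r\}$, a first integral of $\mathcal Y$ varies by $O(r\Sigma_r^2)$. So its projection on the state space lies within $Cr\Sigma_r^2$ of an arc $\mathcal A$ on which $u_x$ has the same range. Therefore $\max_{\mathcal A}\sigma\approx\Sigma_r$, and the oscillations of $\mu$ on the two curves differ by $O(\Sigma_r)$. Hence the condition of the Corollary implies \eqref{CK}. The converse holds if $u_{tx}+\mu u_{xx}\ne0$ at $\bar z$, since then every arc close to the given state arises in this way. We conclude by Proposition~\ref{P-eq} and Theorem~\ref{T1}.
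\end{proof}

Finally, we show that \eqref{CO} cannot replace Hypothesis~\ref{HB}. A third, faster wave can carry oscillations like those of \cite{CS} across the two coalescing ones.

\begin{Example}
Let $n=1$, and use the coordinates $s=t+x$, $y=x$. Let $W$ be the analytic function of $(u_{ss},u_{yy})$, defined near zero and vanishing there, such that $u_{ss}-W^2u_{yy}=W$. Consider the third order equation
\begin{equation}\label{cex}
u_{ssy}=W^2u_{yyy},
\end{equation}
which is equivalent to $\de_yW=0$. In the variables $(t,x)$ it has the form \eqref{eq}, with roots $\xi$ and $\pm W\xi/(1\pm W)$. These are real and satisfy \eqref{CO}. Hypothesis~\ref{HC} holds because $\Delta>0$. We claim that the Problem is not well-posed at $\bar\varphi=0$.

Take a smooth periodic $a>0$ for which Hill's equation $v''+a^2v=0$ has a real solution $v$ growing exponentially as $s\to+\infty$. For large $\nu$ put $\delta=e^{-\sqrt\nu}$ and $w(s)=\delta\,a(\nu s)$. Let $u^*(s)$ be the solution of $u^*_{ss}=w$ with zero data at $s=0$, and let
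\[
U=e^{-\nu^{3/4}}\,v(\nu s)\cos(\nu y/\delta).
\]
Then $u^*+U$ solves the linear, strictly hyperbolic equation
\begin{equation}\label{hill}
u_{ss}-w(s)^2u_{yy}=w(s).
\end{equation}
Let $\chi\in\Ci_0(\R)$ be equal to $1$ near zero. At $t=0$ we prescribe for $u$ and $u_t$ the values of $u^*+\chi(\sqrt\nu\,x)\,U$ and of its time derivative, and we determine $u_{tt}$ by \eqref{hill}. These data tend to zero in $\Ci$ as $\nu\to\infty$.

If the Problem were well-posed, the solutions $u$ of \eqref{cex} would also tend to zero. Since $\de_yW=0$, and $W=w(s)$ on the initial line, $u$ would solve \eqref{hill} in a fixed neighborhood of the origin in $\{t\ge0\}$. The speeds of \eqref{hill} are $O(\delta)=o(\nu^{-1/2})$. Hence $u=u^*+U$ on a fixed segment of the line $x=0$, where $U$ is unbounded as $\nu\to\infty$. This is a contradiction.
\end{Example}

\end{document}
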